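\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.8in, textwidth=6.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fr}{\mathfrak{r}}
\numberwithin{equation}{section}

\begin{document}
\title{Lower bounds for the orders of ideal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e(-D)$ be the largest order of an ideal class of $\Q(\sqrt{-D})$. In every interval $[T,T+Y]$ with $\exp((\log\log T)^3)\leq Y\leq T$, we prove that
$$e(-D)\geq \frac{\log T\,\sqrt{\log Y}}{(\log\log T)^2}$$
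for all but $o(Y)$ fundamental discriminants $-D$. The same holds along polynomial families, and there is an analogue for regulators. We also find infinitely many fields with $e(-D)\geq\frac18(\log D)^3$, and for every $n$ a field with a class of order $n$ and $\log D\ll \sqrt n\log n$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Gauss asked how the class group $\CL(-D)$ of an imaginary quadratic field grows with its fundamental discriminant $-D$. For forty years the best effective lower bound for its order $h(-D)$ was that of Goldfeld, Gross and Zagier \cite{Goldfeld,GZ}, of size $(\log D)^{1-\varepsilon}$. Griffin and Ono \cite{GO} obtained $(\log D)^{r/2}$ for the discriminants $-4(t^3+a_4t-a_6)$ by mapping the rational points of a rank $r$ elliptic curve into $\CL(-D)$. Recent preprints of OpenAI \cite{OA1,OA2} exclude Landau--Siegel zeros and give a zero-free half-plane for Dirichlet $L$-functions. They yield the effective bound $h(-D)\gg \sqrt D/\log\log D$.

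These results do not produce ideal classes of large order. Let $e(-D)$ be the exponent of $\CL(-D)$. One expects that $e(-D)=D^{1/2-o(1)}$ for almost all $D$. Boyd and Kisilevsky \cite{BK} and Weinberger \cite{Weinberger} deduced from the Generalized Riemann Hypothesis that
\begin{equation}\label{BKW}
e(-D)\gg \frac{\log D}{\log\log D}.
\end{equation}
Pappalardi \cite{Pappalardi} proved this for almost all $D$, and \cite{OA2} makes it unconditional. The argument is that a principal power of a split prime has norm at least $D/4$, so it cannot pass $\log D$. The classical families with a class of order $n$, which go back to Nagell \cite{Nagell}, likewise have $\log D\gg n$.

Our first result passes this barrier in short intervals. No interval is excepted.

\begin{theorem}\label{Main}
Let $f\in\Z[t]$ be nonconstant, with positive leading coefficient and no repeated roots. As $T\to\infty$, uniformly for
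\begin{equation}\label{range}
\exp\left((\log\log T)^3\right)\leq Y\leq T,
\end{equation}
there are only $o(Y)$ integers $t\in[T,T+Y]$ for which $-f(t)$ is a fundamental discriminant and
$$
e(-f(t))<\frac{\log T\,\sqrt{\log Y}}{(\log\log T)^2}.
$$
\end{theorem}

\begin{remark}
The choice $f(t)=t$ covers all imaginary quadratic fields, and $f(t)=4(t^3+a_4t-a_6)$ gives the families of \cite{GO}. The bound exceeds every fixed multiple of $\log T$ already for $Y=\exp((\log\log T)^5)$. For $Y=T^{\theta}$ with fixed $\theta>0$, it is $(\log T)^{3/2-o(1)}$.
\end{remark}

For a real quadratic field of discriminant $D$, the counterpart of the order of a prime ideal is the regulator $R(D)=\log\epsilon_D$. Here the exponent $3/2$ holds throughout the range (\ref{range}).

\begin{theorem}\label{Real}
Assume (\ref{range}). The number of fundamental discriminants $D\in[T,T+Y]$ with
$$
R(D)<\frac{(\log T)^{3/2}}{(\log\log T)^2}
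$$
is $O(Y/\log T)$.
\end{theorem}

The closest earlier work is that of Diao \cite{Diao}, who improved the classical upper bound for the average class number of indefinite forms of discriminant up to $X$ by a factor $\sqrt{\log X/\log\log X}$. For $Y=T$, Theorem~\ref{Real} gives a gain of the same shape. The point of Theorems~\ref{Main} and~\ref{Real} is that a gain persists in each individual short interval.

In special families we can do better.

\begin{theorem}\label{Cube}
There are infinitely many fundamental discriminants $-D<0$ with
$$
e(-D)\geq \frac18(\log D)^3.
$$
They occur among the discriminants of the fields $\Q\big(\sqrt{(2^{a-4}+3^b)^2-2^{a+2}3^b}\,\big)$, where $a/b$ runs over the convergents of $\log 3/\log 2$.
\end{theorem}

\begin{example}
For $(a,b)=(8,5)$ we get $D=181751$, so that $\log D\approx 12.1$. The primes above $2$, $3$ and $5$ generate a cyclic subgroup of $\CL(-D)$. They give $177$ primitive ideals of norm less than $\sqrt D/2$, and so $e(-181751)\geq177$.
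\end{example}

We can also prescribe the order, with a discriminant of subexponential size.

\begin{theorem}\label{Prescribed}
For every $n\geq2$ there is a fundamental discriminant $-D<0$ such that $\CL(-D)$ has an element of order $n$ and
$$
\log D\ll \sqrt n\,\log n.
$$
The implied constant is absolute and effective.
\end{theorem}

\noindent{\bf Three Remarks.}

\noindent
(1) These results fall well short of the expected truth. They are all powers of $\log D$, and we do not improve (\ref{BKW}) for every $D$. The proofs do not use \cite{OA1,OA2}.

\smallskip\noindent
(2) Taking $n$ prime in Theorem~\ref{Prescribed} shows that infinitely many $h(-D)$ have a prime factor $\gg(\log D/\log\log D)^2$.

\smallskip\noindent
(3) Theorems~\ref{Cube} and~\ref{Prescribed} rest on ideas of Yamamoto. He used two simultaneous norm equations, with power residue conditions, to construct class groups of $n$-rank two \cite{Y1}, and he found real quadratic fields with $R(D)\gg(\log D)^3$ \cite{Y2}. Flynn \cite{Flynn} and Lepr\'evost \cite{Leprevost} similarly obtained torsion points of order quadratic in the genus on hyperelliptic Jacobians. Theorems~\ref{Main} and~\ref{Real} use an auxiliary polynomial in the tradition of Thue and of Bombieri and Pila \cite{BP}.

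\medskip

Section~\ref{Relations} constructs fields with two prescribed relations in the class group. Section~\ref{Values} shows that a single rational function can account for very few solutions of a norm equation. In Section~\ref{Proofs} we show that one rational function accounts for all the solutions of a given size in a short progression, and this proves Theorems~\ref{Main} and~\ref{Real}. Section~\ref{Families} contains the proofs of Theorems~\ref{Cube} and~\ref{Prescribed}.

\section{Two relations in the class group}\label{Relations}

Let $u,v\geq2$ be coprime integers, let $a,b,c,d,r$ be positive integers, and put
$$
A:=u^a,\qquad B:=v^b,\qquad C:=u^cv^dr,\qquad \Delta:=(A+B-C)^2-4AB.
$$
We assume that $r$ is coprime to $uv(A-B)$, and that
\begin{equation}\label{triangle}
(\sqrt A-\sqrt B)^2<C<(\sqrt A+\sqrt B)^2.
\end{equation}
Condition (\ref{triangle}) says that $\Delta<0$. We do not assume that $\Delta$ is fundamental. In $K:=\Q(\sqrt\Delta)$ we have the algebraic integers
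$$
\xi:=\frac{A+B-C+\sqrt\Delta}{2}\qquad\text{and}\qquad \eta:=A-\xi.
$$

\begin{theorem}\label{Rel}
There are ideals $\fu,\fv,\fr$ of $\mathcal O_K$ of norms $u,v,r$, each coprime to its conjugate, such that
$$
(\xi)=\fu^a\bar\fv^{\,b}\qquad\text{and}\qquad(\eta)=\fu^{a+c}\fv^d\fr.
$$
If $\gcd(a,b)=1$, then the classes of $\fu,\fv,\fr$ generate a cyclic group.
\end{theorem}

\begin{proof}
The element $\xi$ has norm $AB$ and trace $A+B-C$. The trace is congruent to $B$ modulo $u$ and to $A$ modulo $v$, so it is coprime to the norm. Hence $\xi$ and $\bar\xi$ are coprime, and $(\xi)=\fu^a\bar\fv^{\,b}$ with $\fu:=(u,\xi)$ and $\bar\fv:=(v,\xi)$.

The element $\eta$ has norm $AC$ and trace $A-B+C$. The trace is congruent to $-B$, $A$ and $A-B$ modulo $u$, $v$ and $r$ respectively. So $\eta$ and $\bar\eta$ are coprime as well. We have $\eta\equiv0\pmod{\fu}$, while $\eta\equiv A$ is a unit modulo $\bar\fv$. This gives the second factorization, with $\fr:=(r,\eta)$.

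The second relation puts the class of $\fr$ in the group generated by $\fu$ and $\fv$. By the first relation, this group is a quotient of $\Z^2/\Z(a,-b)$, which is cyclic when $\gcd(a,b)=1$.
\end{proof}

\section{Polynomial values with restricted prime factors}\label{Values}

The following estimate is uniform in the coefficients of the polynomial. Its last step is Rankin's trick.

\begin{lemma}\label{Smooth}
Let $F\in\Z[x]$ have degree $d\geq1$, let $S$ be a set of $s\geq8$ primes, and let $N\geq2$ be an integer. The number of integers $x\in[0,N)$ for which $F(x)$ is nonzero and has all its prime factors in $S$ is
$$
\ll d\,s^6\,N^{1-\frac{1}{4\log s}},
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
We may assume that $F$ is primitive. Let $\rho_1,\dots,\rho_d$ be its roots, and for $\ell\in S$ extend the valuation $v_\ell$ to $\overline\Q$. By Gauss's lemma, for $x\in\Z$ we have
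$$
v_\ell(F(x))=\sum_{i=1}^d\max\{0,\,v_\ell(x-\rho_i)\}.
$$
Choose an integer $a_{i,\ell}\in[0,N)$ which maximizes $v_\ell(a_{i,\ell}-\rho_i)$. Then $v_\ell(x-\rho_i)\leq v_\ell(x-a_{i,\ell})$ for every integer $x\in[0,N)$.

Discard the at most $ds$ integers $a_{i,\ell}$, and the at most $d(2\sqrt N+1)$ integers within distance $\sqrt N$ of a complex root of $F$. Any remaining $x$ counted in the lemma satisfies
$$
N^{d/2}\leq|F(x)|\leq\prod_{i=1}^d n_i(x),\qquad\text{where}\quad n_i(x):=\prod_{\ell\in S}\ell^{\,v_\ell(x-a_{i,\ell})}.
$$
Thus $n_i(x)\geq\sqrt N$ for some $i$. Each prime power in this product is less than $N$. So $n_i(x)$ has a divisor $n$ with $N^{1/4}\leq n<N$: either one of the prime powers will do, or we multiply them together until the product first reaches $N^{1/4}$.

Given $i$ and $n$, the integer $x$ lies in a single class modulo $n$, so it has at most $2N/n$ possible values. Put $\sigma:=1/\log s<1/2$. Summing over those $n$ whose prime factors lie in $S$, we get
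$$
\sum_{n\geq N^{1/4}}\frac1n\leq N^{-\sigma/4}\prod_{\ell\in S}\left(1-\ell^{\sigma-1}\right)^{-1}\leq N^{-\sigma/4}\prod_{j=2}^{s+1}\left(1-j^{\sigma-1}\right)^{-1}\leq N^{-\sigma/4}(s+1)^6.
$$
In the last step we used $j^\sigma\leq3$, and $-\log(1-w)\leq2w$ for $0\leq w\leq2^{-1/2}$. Summing over $i$ completes the proof.
\end{proof}

In the rest of this section and in the next one, $T$ is large and
\begin{equation}\label{params}
L:=\log T,\qquad\lambda:=\log L,\qquad N:=\lceil\exp(\lambda^{5/2})\rceil.
\end{equation}

\begin{proposition}\label{Few}
Let $p$ be a prime. Let $\Delta\in\Z[x]$ be nonconstant of degree at most $L$, with either odd degree or negative leading coefficient. Let $U,V\in\Z[x]$ have degree at most $L$ and coefficients at most $\exp(L^2)$ in absolute value, with $U\neq0$. Then there are only $O(N/L^2)$ integers $x\in[0,N)$ for which there exist integers $y,z$ and $m\geq0$ with
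$$
\gcd(y,z)\mid2,\qquad y^2-\Delta(x)z^2=\pm4p^m,\qquad U(x)y=V(x)z.
$$
The implied constant is absolute.
\end{proposition}

\begin{proof}
Write $U=GU_0$ and $V=GV_0$, with $G,U_0,V_0\in\Z[x]$ and with $U_0,V_0$ coprime in $\Q[x]$. By the standard bound for factors of an integer polynomial, the coefficients of $U_0$ and $V_0$ are at most $\exp(2L^2)$.

If $U_0$ or $V_0$ is a nonzero constant, let $R$ be that constant. Otherwise let $R$ be their resultant. Then $R\neq0$, we have $\log|R|\ll L^3$, and every common prime factor of $U_0(x)$ and $V_0(x)$, for $x\in\Z$, divides $R$. Let $S$ be a set of $\lceil L^4\rceil$ primes containing those which divide $2pR$.

By the hypothesis on $\Delta$, the leading terms in
$$
F:=V_0^2-\Delta U_0^2
$$
cannot cancel. Hence $1\leq\deg F\leq3L$.

Discard the at most $L$ roots of $G$, and let $x$ be one of the remaining integers in question. Then $(V_0(x),U_0(x))=\kappa\,(y,z)$ for some nonzero $\kappa\in\Q$. Since $\gcd(y,z)\mid2$, the number $2\kappa$ is an integer, and its odd prime factors divide $R$. Therefore $F(x)=\pm(2\kappa)^2p^m$ is nonzero and has all its prime factors in $S$. By Lemma~\ref{Smooth}, the number of such $x$ is at most
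$$
L^{O(1)}N\exp\left(-\lambda^{3/2}/17\right)\ll N/L^2.\qedhere
$$
\end{proof}

\section{Proof of Theorems~\ref{Main} and~\ref{Real}}\label{Proofs}

A principal power of a prime gives an unusually good $p$-adic approximation $y/z$ to $\sqrt{-D}$. As $D$ moves along a progression modulo a power of $p$, this square root is given to high precision by a polynomial of small degree. The pigeonhole principle then supplies polynomials $U$ and $V$ for which $V/U$ approximates the square root along the whole progression, so well that it must equal $y/z$.

The next result implies Theorem~\ref{Main}. Its implied constant may depend on $f$.

\begin{theorem}\label{Precise}
Assume the hypotheses of Theorem~\ref{Main}, and let $p\leq\lambda$ be an odd prime. There are $O(Y/L^{3/2})$ integers $t\in[T,T+Y]$ such that $-f(t)$ is a fundamental discriminant, $p$ splits in $\Q(\sqrt{-f(t)})$, and the primes above $p$ have order less than $L\sqrt{\log Y}/\lambda^2$ in $\CL(-f(t))$.
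\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{Main}]
By Weil's bound, for each large prime $p$ there are at least $p/3$ classes $t\pmod p$ for which $-f(t)$ is a nonzero square modulo $p$. The product of the primes up to $\lambda$ is at most $4^\lambda=o(Y)$. By the Chinese Remainder Theorem, all but $o(Y)$ integers $t\in[T,T+Y]$ therefore have this property for some odd $p\leq\lambda$. Now sum Theorem~\ref{Precise} over these primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Precise}]
Call the integers counted in the theorem \emph{exceptional}. Put $X:=f(T)$, so that $\log X\asymp L$ and $f(t)\geq X$ for $t\geq T$. Put
$$
H:=\frac{L\sqrt{\log Y}\,\log\lambda}{\lambda^2}.
$$
Let $Q$ be the least power of $p$ exceeding $Y^{1/3}$. By (\ref{range}) we have $QN\leq Y$. So the integers in $[T,T+Y]$ are covered by $O(Y/N)$ progressions
$$
\{t_0+Qx\ :\ 0\leq x<N\},\qquad t_0\geq T.
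$$
It suffices to show that each of these contains $O(N/L^{3/2})$ exceptional integers.

Fix a progression containing an exceptional integer, and let $\Delta(x):=-f(t_0+Qx)$. Then $\Delta(0)$ is a nonzero square modulo $p$. As $p$ is odd, the binomial series gives
\begin{equation}\label{theta}
\theta(x)=\sum_{j\geq0}\theta_jx^j\in\Z_p[[x]],\qquad\text{with}\quad\theta(x)^2=\Delta(x)\quad\text{and}\quad Q^j\mid\theta_j.
\end{equation}

Suppose that $t_0+Qx$ is exceptional. The embedding $\sqrt{\Delta(x)}\mapsto\theta(x)$ picks out a prime $\fp$ above $p$. Let $m$ be the order of its class, and let $\frac12\big(y-z\sqrt{\Delta(x)}\big)$ generate $\fp^m$. Then
\begin{equation}\label{norm}
y^2-\Delta(x)z^2=4p^m\qquad\text{and}\qquad y\equiv z\,\theta(x)\pmod{p^m}.
\end{equation}
Since $\bar\fp\nmid\fp^m$, we have $z\neq0$ and $p\nmid\gcd(y,z)$. It follows that $\gcd(y,z)\mid2$ and
$$
X/4\leq p^m\leq\exp(H).
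$$
In particular, $L\ll H\leq L^{3/2}$.

Split the exceptional $x$ into $O(\sqrt L)$ groups, in each of which
$$
M\leq p^m\leq MX^{1/20},
$$
where $M$ is the least value of $p^m$ in the group. It is enough to prove that each group has $O(N/L^2)$ members. Fix a group, and let
$$
J:=\left\lceil\frac{\log M}{\log Q}\right\rceil\qquad\text{and}\qquad I:=\left\lceil\frac{5J\log M}{\log X}\right\rceil.
$$
We have $J\ll H/\log Y$, and so
$$
I+J\ll\frac{H^2}{L\log Y}=\frac{L(\log\lambda)^2}{\lambda^4}.
$$
By (\ref{params}), this gives
\begin{equation}\label{small}
I+J\leq L\qquad\text{and}\qquad N^{I+J}=X^{o(1)}.
\end{equation}

We now construct the auxiliary polynomials. By (\ref{theta}), the series $\theta$ is congruent modulo $M$ to a polynomial of degree less than $J$. Consider pairs $U,V\in\Z[x]$ with $\deg U<I$ and $\deg V<I+J$, whose coefficients lie in $[0,M_U]$ and $[0,M_V]$ respectively, where
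$$
M_U:=M^{1/2}X^{-1/5}\qquad\text{and}\qquad M_V:=M^{1/2}X^{3/10}.
$$
The number of these pairs exceeds
$$
M_U^{\,I}M_V^{\,I+J}\geq M^{I+J/2}X^{I/10}\geq M^{I+J}.
$$
On the other hand, $U\theta-V$ takes at most $M^{I+J}$ values modulo $M$. Subtracting two pairs with the same value, we get $(U,V)\neq(0,0)$, with coefficients bounded in absolute value by $M_U$ and $M_V$, such that
$$
U\theta\equiv V\pmod M
$$
coefficient by coefficient. Since $M\geq X/4$, we have $M_V<M$. So $U=0$ would force $V=0$, and hence $U\neq0$.

Let $x$ belong to our group. By (\ref{norm}), the integer $U(x)y-V(x)z$ is divisible by $M$, and
$$
|y|\leq2M^{1/2}X^{1/40},\qquad|z|\leq2M^{1/2}X^{1/40-1/2}.
$$
Using (\ref{small}), we obtain
$$
|U(x)y-V(x)z|\leq N^{I+J}\left(M_U|y|+M_V|z|\right)\leq4N^{I+J}MX^{-7/40}<M.
$$
Therefore $U(x)y=V(x)z$. The polynomial $\Delta$ has negative leading coefficient, and the coefficients of $U$ and $V$ are less than $M\leq\exp(L^2)$. Proposition~\ref{Few} shows that the group has $O(N/L^2)$ members.
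\end{proof}

\begin{proof}[Proof of Theorem~\ref{Real}]
We replace $p$ by the infinite place. Cover $[T,T+Y]$ by $O(Y/N)$ blocks $\{X+x:0\leq x<N\}$, where $X\in[T,2T]$ is an integer. Fix a block, and let $\theta(x):=\sqrt{X+x}$.

Suppose that $D=X+x$ is counted in the theorem. Its fundamental unit is $\epsilon_D=\frac12(y+z\sqrt D)$, where $y,z\geq1$ and $y^2-Dz^2=\pm4$. Thus $\gcd(y,z)\mid2$ and
$$
X/4\leq\epsilon_D^2\leq\exp(2L^{3/2}/\lambda^2).
$$
Split these $D$ into $O(\sqrt L)$ groups, in each of which $M\leq\epsilon_D^2\leq MX^{1/20}$ with $M$ the least value of $\epsilon_D^2$. Within a group we have
\begin{equation}\label{unit}
|y-z\theta(x)|\leq2M^{-1/2}\qquad\text{and}\qquad z\leq2M^{1/2}X^{1/40-1/2}.
\end{equation}
This time we let
$$
J:=\left\lceil\frac{2\log M}{\log X}\right\rceil+2\qquad\text{and}\qquad I:=\left\lceil\frac{10J\log M}{\log X}\right\rceil.
$$
Then $I+J\ll L/\lambda^4$, so (\ref{small}) holds. Let $\theta^*$ be the Taylor polynomial of $\theta$ at $0$ of degree less than $J$. Since $N\leq X^{1/2}/2$, for $0\leq x<N$ we have
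$$
|\theta(x)-\theta^*(x)|\leq2\sqrt X\,(N/X)^J\leq1/M.
$$

Put $M_U:=M^{1/2}X^{-1/5}$ and $\delta:=M^{-1/2}X^{3/10}<1$. There are more than $M_U^{\,I}$ polynomials $U\in\Z[x]$ of degree less than $I$ with coefficients in $[0,M_U]$. Sort them according to the fractional parts of the coefficients of $U\theta^*$, using at most $(2/\delta)^{I+J}$ boxes of side $\delta$. We have
$$
(M_U\delta/2)^I\geq X^{I/20}\geq M^{J/2}\geq(2/\delta)^J,
$$
so two of them fall in the same box. Their difference is a nonzero $U$ with coefficients at most $M_U$ in absolute value. For this $U$ there is a $V\in\Z[x]$, of degree less than $I+J$, such that the coefficients of $U\theta^*-V$ are at most $\delta$ in absolute value. The coefficients of $U$ and $V$ are at most $\exp(L^2)$.

For $0\leq x<N$ we get $|U(x)\theta(x)-V(x)|\leq2N^{I+J}\delta$. By (\ref{unit}), each member of the group satisfies
$$
|U(x)y-V(x)z|\leq|U(x)|\,|y-z\theta(x)|+z\,|U(x)\theta(x)-V(x)|\leq6N^{I+J}X^{-7/40}<1.
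$$
Hence $U(x)y=V(x)z$. Proposition~\ref{Few}, with $\Delta(x)=X+x$, $p=2$ and $m=0$, shows that the group has $O(N/L^2)$ members. Summing over groups and blocks gives $O(Y/L^{3/2})$ discriminants in all.
\end{proof}

\section{Two families of discriminants}\label{Families}

\begin{proof}[Proof of Theorem~\ref{Cube}]
Let $a/b$ be a convergent of $\log3/\log2$ with $a$ large and $4\nmid a+b$. There are infinitely many of these. Indeed, consecutive convergents satisfy $ab'-a'b=\pm1$, so $4$ cannot divide both $a+b$ and $a'+b'$.

We apply Theorem~\ref{Rel} with
$$
(u,v,r)=(2,3,5)\qquad\text{and}\qquad(c,d)=(a-4,1).
$$
Since $3\equiv2^{-1}\pmod5$ and $4\nmid a+b$, we have $5\nmid2^a-3^b$. Also $C=\frac{15}{16}A$, and $B/A\to1$ along the convergents, so (\ref{triangle}) holds. The resulting $\Delta$ is the number under the square root in the theorem. Let $-D$ be the discriminant of $K=\Q(\sqrt\Delta)$.

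Each field $K$ occurs only finitely often. To see this, note that $\xi/A+\eta/A=1$, and that both terms are units away from $2$, $3$ and $5$. By the Siegel--Mahler theorem (see \cite{Lang}), such an equation has finitely many solutions in a given number field. The norm $3^b/2^a$ of $\xi/A$ determines $(a,b)$. Therefore $D\to\infty$.

For $(i,j,k)\in\Z^3$ consider the primitive ideal $\fu^i\fv^j\fr^k$, where a negative power is read as a power of the conjugate. Its norm is $2^{|i|}3^{|j|}5^{|k|}$. Distinct primitive ideals of norm less than $\sqrt D/2$ are inequivalent, because an element of $\mathcal O_K$ of norm less than $D/4$ is rational. The number of triples with
$$
|i|\log2+|j|\log3+|k|\log5<\log(\sqrt D/2)
$$
is asymptotic to the volume of the corresponding octahedron, and so to
$$
\frac{(\log D)^3}{6\log2\,\log3\,\log5}.
$$
The denominator is less than $7.4$. By Theorem~\ref{Rel} all these classes lie in one cyclic group, and the theorem follows.
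\end{proof}

\begin{proof}[Proof of Theorem~\ref{Prescribed}]
We may assume that $n$ is large, since otherwise we can replace it by a bounded multiple. Choose a prime $b\in[\sqrt n/8,\sqrt n/4]$ with $b\nmid n$. This is possible because at most two primes of this size divide $n$. Let $a$ be one of $\lceil n/2b\rceil$ and $\lceil n/2b\rceil+1$, chosen so that $b\nmid a$. Then
$$
8b\leq a\ll\sqrt n,
$$
and $k:=2ab-n$ satisfies $0<k<4b$ and $b\nmid k$. Choose $d$ with $0<d<b$ and $ad\equiv-k\pmod b$. Then $c:=(ab-k-ad)/b$ is a positive integer, and
\begin{equation}\label{det}
ab+bc+ad=n.
\end{equation}

By Linnik's theorem \cite{Linnik} there is a prime $u\equiv1\pmod{12n}$ with $\log u\ll\log n$. Let $v$ be a primitive root modulo $u$ with $|v-u^{a/b}|\leq u$, and let $r=1$. As $a/b\geq8$ and $d<b<u$, we have
$$
B/A=1+O(u^{-6})\qquad\text{and}\qquad C/A=u^{-k/b}\left(1+O(u^{-6})\right).
$$
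Thus $\frac12u^{-4}<C/A<2$, while $(\sqrt A-\sqrt B)^2\ll u^{-12}A$. This proves (\ref{triangle}). The discriminant $-D$ of $K=\Q(\sqrt\Delta)$ satisfies
$$
\log D\leq\log(4AB)\ll a\log u\ll\sqrt n\,\log n.
$$

Let $\Lambda\subset\Z^2$ be spanned by $(a,-b)$ and $(a+c,d)$. By (\ref{det}) and the coprimality of $a$ and $b$, the group $\Z^2/\Lambda$ is cyclic of order $n$. Theorem~\ref{Rel} gives
$$
(\xi/B)=\fu^a\fv^{-b}\qquad\text{and}\qquad(\eta)=\fu^{a+c}\fv^d.
$$
So $(i,j)\mapsto[\fu^i\fv^j]$ defines a homomorphism $\Z^2/\Lambda\to\CL(-D)$. We claim that it is injective.

If not, its kernel contains an element $(i,j)$ of prime order $\ell\mid n$. Write $\fu^i\fv^j=(\beta)$ and
$$
\ell\,(i,j)=s\,(a,-b)+t\,(a+c,d),
$$
where the integers $s$ and $t$ are not both divisible by $\ell$. If $\ell\mid t$, then $\ell$ divides $sa$ and $sb$, and hence $s$. Therefore $\ell\nmid t$. Comparing ideals, we find that
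$$
(\xi/B)^s\,\eta^t=\zeta\beta^\ell
$$
for a root of unity $\zeta\in K$, whose order divides $12$.

We reduce this identity modulo the prime $\bar\fu$, which has residue field $\mathbb F_u$ and at which $\beta$ is a unit. Since $\bar\xi\equiv0\pmod{\bar\fu}$, we have $\xi\equiv A+B-C\equiv B$ and $\eta\equiv-B$. Hence
$$
(-v^b)^t\equiv\zeta\beta^\ell\pmod{\bar\fu}.
$$
As $12\ell\mid u-1$, both $-1$ and $\zeta$ are $\ell$th powers in $\mathbb F_u^\times$. So $v^{bt}$ is an $\ell$th power. Since $v$ is a primitive root, this gives $\ell\mid bt$. That is impossible, because $\ell\nmid t$ and $b$ is a prime not dividing $n$. The claim follows, and so $\CL(-D)$ has an element of order $n$.
\end{proof}

\end{document}
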